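\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}

\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}

\newtheorem*{ntheorem}{\bf Main Theorem}
\newtheorem*{ncorollary}{\bf Corollary}

\begin{document}

\title{A long $\CC^3$ without meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boc Thaler and Forstneri\v c showed in 2016 that an increasing union of copies of $\CC^n$, known as a long $\CC^n$, can fail to have nonconstant holomorphic functions. They asked whether it can fail to have nonconstant meromorphic functions. We show that it can, for every $n\ge 3$. Our example satisfies an Oka principle with approximation from which the usual convexity hypothesis has been removed: every holomorphic map into it from a planar domain is a limit of entire curves. As a result it contains no closed complex hypersurface and has no nonconstant holomorphic map to a K\"ahler manifold. The main ingredient is a counterpart for punctures of Wold's embedding method, based on a Fatou-Bieberbach domain that is not rationally convex. We also note that every long $\CC^n$ with $n\ge3$ contains closed complex curves.
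\end{abstract}

\maketitle

\section{Introduction}
\label{sec_introduction}

\noindent A complex manifold is called a \emph{long $\CC^n$} if it is the union of open subsets $X_1\subset X_2\subset\cdots$, each biholomorphic to $\CC^n$. By uniformisation, the only long $\CC$ is $\CC$ itself. For $n>1$ there are proper open subsets of $\CC^n$ biholomorphic to $\CC^n$, called \emph{Fatou-Bieberbach domains}, so the inclusions $X_j\subset X_{j+1}$ can be very complicated. If each $X_j$ is Runge in $X_{j+1}$, then the union is still $\CC^n$ \cite{Wold:2005}. Without this assumption it is a delicate matter to decide how much of the function theory of $\CC^n$ survives in the union.

Wermer \cite{Wermer:1959,Wermer:1960} found a biholomorphic image of a polydisc in $\CC^3$ that is not Runge, and Forn\ae ss \cite{Fornaess:1976} used his example to construct an increasing union of Stein manifolds that is not Stein. Wold obtained a non-Runge Fatou-Bieberbach domain \cite{Wold:2008}, and from it a long $\CC^2$ that is not Stein \cite{Wold:2010}. Non-Runge Fatou-Bieberbach domains in other Stein manifolds have since been studied by Huang, Kutzschebauch and Rong \cite{Huang:2026}. The strongest earlier result in the direction of this paper is due to Boc Thaler and Forstneri\v c \cite{BocThaler:2016}: for each $n>1$ there is a long $\CC^n$ without nonconstant holomorphic or plurisubharmonic functions. They raised the following questions.

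\begin{quote}
Is there a long $\CC^n$ on which every meromorphic function is constant? What can be said about the existence of subvarieties of positive dimension in a long $\CC^n$ that is not Stein?
\end{quote}

The examples in \cite{Wold:2010,BocThaler:2016} are built from Fatou-Bieberbach domains that are Runge in $\CC^*\times\CC^{n-1}$. Holomorphic functions on such a domain need not be limits of polynomials, but they are limits of rational functions, so these constructions offer no way of excluding meromorphic functions. Indeed, Boudreaux and Shafikov \cite{Boudreaux:2025} have shown that a long $\CC^2$ can have a rich supply of meromorphic functions although all its holomorphic functions are constant. As far as we know, the first question has remained open in every dimension $n>1$.

Our approach has a parallel in the embedding problem for Riemann surfaces. Ritter \cite{Ritter:2013}, building on work of Wold \cite{Wold:2006} and of Forstneri\v c and Wold \cite{Forstneric:2009}, proved that every continuous map from a circular domain to $\CC\times\CC^*$ is homotopic to a proper holomorphic embedding. He starts from the graph of a rational function whose zeros and poles lie in the holes of the domain. A rational shear sends chosen boundary points to infinity. A limit of automorphisms given by the Anders\'en-Lempert theorem then produces a Fatou-Bieberbach domain that contains the surface and has the rest of the border on its boundary. Throughout, winding numbers keep track of the topology.

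Our construction has similar ingredients but runs in the opposite direction. Given a curve with poles, we look for a Fatou-Bieberbach map that brings the poles back from infinity to finite points on the boundary of its image. The curve then extends holomorphically across the holes in which the poles were placed. Doing this for a dense set of curves gives our main result (Theorem~\ref{thm_strongOka}).

\begin{ntheorem}
For every $n\ge3$ there is a long $\CC^n$, denoted $X$, such that every holomorphic map from an open subset of $\CC$ to $X$ is a locally uniform limit of holomorphic maps $\CC\to X$.
\end{ntheorem}

The Oka principle gives such approximation on Runge open sets. What is special here is that the open set may have holes. By the argument principle, this is incompatible with the existence of divisors, and we obtain the answer to the first question (Corollaries~\ref{cor_hypersurfaces} and~\ref{cor_Kahler}).

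\begin{ncorollary}
For every $n\ge3$ there is a long $\CC^n$ that contains no closed complex hypersurface and on which every meromorphic function is constant. It has no singular holomorphic foliation of codimension one and no nonconstant holomorphic map to a K\"ahler manifold. In particular, it is not K\"ahler.
\end{ncorollary}

In Section~\ref{sec_Wold} we prove a Wold embedding theorem for punctures (Theorem~\ref{thm_Wold}). Its main step is to write a rational shear as $\Phi^{-1}\circ\Psi$, where $\Phi$ and $\Psi$ are injective entire maps (Proposition~\ref{prop_shear}). For this we combine the affine quadric behind Wermer's example with the Runge tubes of Forstneri\v c and Wold \cite{Forstneric:2020}. As a by-product we obtain a Fatou-Bieberbach domain that is not rationally convex (Corollary~\ref{cor_rational}).

Section~\ref{sec_strongOka} contains the proofs of the main theorem and its corollaries. There we also deduce from a theorem of Drinovec Drnov\v sek and Forstneri\v c that every long $\CC^n$ with $n\ge3$ contains a closed complex curve (Proposition~\ref{prop_curves}). In dimension three this answers the second question: a long $\CC^3$ always contains closed curves, but need not contain any closed surface. We do not settle either question for $n=2$. The obstruction to our method in that dimension is explained at the end of Section~\ref{sec_Wold}.

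The appendix proves an elementary result on moving rational curves by automorphisms, following an idea of Kaliman \cite{Kaliman:1992}.

\section{A Wold embedding theorem for punctures}
\label{sec_Wold}

\noindent We write $\Delta_r$ for the open disc in $\CC$ with centre $0$ and radius $r$. The Euclidean norm is denoted by $\lVert\cdot\rVert$, and its supremum over a set $K$ by $\lVert\cdot\rVert_K$.

In the Wold embedding theorem \cite[Thm.~1]{Ritter:2013}, an embedded surface is made proper by placing its boundary curves on the boundary of a Fatou-Bieberbach domain. The main result of this section is of the same kind, with finitely many points in place of the boundary curves. This time it is the proper curve that is prescribed, up to approximation.

\begin{theorem}[Wold embedding theorem for punctures]
\label{thm_Wold}
Let $n\ge3$, let $K\subset\CC$ be any compact set, let $f$ be a holomorphic map from a neighbourhood of $K$ to $\CC^n$, and let $\epsilon>0$. Then there are a finite set $S\subset\CC\setminus K$, a holomorphic map $g:\CC\to\CC^n$, a Fatou-Bieberbach domain $\Omega\subset\CC^n$ and a biholomorphism $\phi:\CC^n\to\Omega$ such that:
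\begin{enumerate}
\item[{\rm (a)}] $g(\CC\setminus S)\subset\Omega$ and $g(S)\subset\partial\Omega$.
\item[{\rm (b)}] $\lVert\phi^{-1}\circ g-f\rVert_K<\epsilon$.
\end{enumerate}
\end{theorem}

We shall use the Anders\'en-Lempert theorem \cite{Andersen:1992} in the following form, due to Forstneri\v c and Rosay \cite[Thm.~2.1]{Forstneric:1993}. A detailed proof is also given in the appendix of \cite{Ritter:2013}.

\begin{theorem}
\label{thm_AL}
Let $n\ge2$, let $W\subset\CC^n$ be open, and let $H_s:W\to\CC^n$, $s\in[0,1]$, be a smooth isotopy of injective holomorphic maps starting at the inclusion. Let $L\subset W$ be compact, and assume that $H_s(L)$ is polynomially convex for all $s$. Then $H_1$ is a uniform limit on $L$ of holomorphic automorphisms of $\CC^n$.
\end{theorem}

We apply it to neighbourhoods of the smooth affine quadric
\[
Q=\{x\in\CC^3:q(x)=1\},\qquad q(x)=x_2^2-4x_1x_3\,.
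\]
Let $V=\{x\in\CC^3:\lvert q(x)-1\rvert<1\}$. With the principal branch of the square root, the map
\[
Q\times\Delta_1\to V,\qquad (y,t)\mapsto\sqrt{1+t}\;y\,,
\]
is a biholomorphism, with inverse $x\mapsto\big(x/\sqrt{q(x)},\,q(x)-1\big)$. For each $s>0$ we therefore have a biholomorphism
\[
\theta_s:Q\times\Delta_{1/s}\to V,\qquad \theta_s(y,t)=\sqrt{1+st}\;y\,.
\]
The compact sets
\[
L_j=\{(y,t)\in Q\times\CC:\lVert y\rVert\le j+1,\ \lvert t\rvert\le j\},\qquad j\ge0,
\]
exhaust $Q\times\CC$, and each is contained in the interior of the next.

\begin{lemma}
\label{lem_convex}
If $j\ge1$ and $0<s<1/j$, then $\theta_s(L_j)$ is polynomially convex.
\end{lemma}

\begin{proof}
We have
\[
\theta_s(L_j)=\big\{x\in V:\lvert q(x)-1\rvert\le sj,\ \lVert x/\sqrt{q(x)}\rVert\le j+1\big\}.
\]
Let $x$ lie in the polynomial hull of this set. Then $\lvert q(x)-1\rvert\le sj<1$. The Taylor polynomials $\tau_k$ of $(1+t)^{-1/2}$ converge uniformly for $\lvert t\rvert\le sj$. The polynomial maps $P_k(\xi)=\tau_k(q(\xi)-1)\,\xi$ satisfy $\lVert P_k(x)\rVert\le\lVert P_k\rVert_{\theta_s(L_j)}$. Letting $k\to\infty$ gives $\lVert x/\sqrt{q(x)}\rVert\le j+1$, so $x\in\theta_s(L_j)$.
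\end{proof}

The next proposition is a special case of the theorem of Forstneri\v c and Wold on Runge tubes \cite{Forstneric:2020}. Their argument is short in this case, so we include it.

\begin{proposition}
\label{prop_tube}
There is an injective holomorphic map $F:Q\times\CC\to\CC^3$.
\end{proposition}

\begin{proof}
Put $s_j=1/(j+1)$. We construct automorphisms $\alpha_j$ of $\CC^3$, $j\ge1$, starting with the identity, and set $F_j=\alpha_j\circ\theta_{s_j}$. This is an injective holomorphic map on the neighbourhood $Q\times\Delta_{j+1}$ of $L_j$.

Suppose that $\alpha_1,\dots,\alpha_j$ have been chosen. Since $F_j$ is biholomorphic onto its image, the Cauchy estimates give $\eta_j\in(0,1)$ such that every holomorphic map $L_j^\circ\to\CC^3$ that differs from $F_j$ by at most $\eta_j$ is injective on $L_{j-1}$. Consider the isotopy
\[
\theta_s\circ\theta_{s_{j+1}}^{-1},\qquad s_{j+1}\le s\le s_j,
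\]
of injective holomorphic maps on the open set $\theta_{s_{j+1}}(Q\times\Delta_{j+1})$. It starts at the inclusion. It carries $\theta_{s_{j+1}}(L_j)$ to the sets $\theta_s(L_j)$, which are polynomially convex by Lemma~\ref{lem_convex}. Theorem~\ref{thm_AL} therefore gives $\beta\in\Aut(\CC^3)$ such that $\beta\circ\theta_{s_{j+1}}$ is as close to $\theta_{s_j}$ on $L_j$ as we please. We let $\alpha_{j+1}=\alpha_j\circ\beta$, choosing $\beta$ so that
\[
\lVert F_{j+1}-F_j\rVert_{L_j}<2^{-j}\min\{\eta_1,\dots,\eta_j\}.
\]

The maps $F_j$ converge locally uniformly to a holomorphic map $F:Q\times\CC\to\CC^3$ with $\lVert F-F_j\rVert_{L_j}\le\eta_j$ for all $j\ge1$. Hence $F$ is injective on every $L_{j-1}$, and so on $Q\times\CC$.
\end{proof}

We now write points of $\CC^n$ as $(z,w,t)\in\CC\times\CC\times\CC^{n-2}$, and consider the rational shear
\[
\sigma(z,w,t)=\Big(z,\,w+\frac1z,\,t\Big).
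\]
It is an automorphism of $\CC^*\times\CC^{n-1}$ that sends the hyperplane $z=0$ to infinity. The following result says that a Fatou-Bieberbach map can bring the whole hyperplane back.

\begin{proposition}
\label{prop_shear}
For $n\ge3$ there are injective holomorphic maps $\Phi,\Psi:\CC^n\to\CC^n$ such that:
\begin{enumerate}
\item[{\rm (1)}] $\Phi\circ\sigma=\Psi$ on $\CC^*\times\CC^{n-1}$.
\item[{\rm (2)}] $\Psi(\{0\}\times\CC^{n-1})$ is disjoint from $\Phi(\CC^n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat $n=3$, since we may then take products with the identity map of $\CC^{n-3}$. Define $a,b:\CC^2\to\CC^3$ by
\begin{align*}
a(z,w)&=\big(z,\ 2zw-1,\ w(zw-1)\big),\\
b(z,w)&=\big(z,\ 2zw+1,\ w(zw+1)\big).
\end{align*}
Up to an affine change of coordinates, $a$ parametrises the surface in Wermer's example. Both maps take values in $Q$, because $(2zw\pm1)^2-4zw(zw\pm1)=1$. Both are injective: the first component is $z$, and $w$ is determined by the second component if $z\ne0$, and by the third if $z=0$. For $z\neq0$ we have
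\[
a(z,w+1/z)=\big(z,\ 2zw+1,\ (w+1/z)zw\big)=b(z,w).
\]
Finally, $b(0,w)=(0,1,w)$ is not in the image of $a$, because every point of that image with first coordinate $0$ has second coordinate $-1$. With $F$ as in Proposition~\ref{prop_tube}, the maps
\[
\Phi(z,w,t)=F(a(z,w),t),\qquad\Psi(z,w,t)=F(b(z,w),t)
\]
have the required properties.
\end{proof}

The last ingredient is a model curve to which the shear can be applied. For a nonconstant polynomial $p$, define
\begin{equation}
\label{eqn_model}
c_p(\zeta)=\sigma\big(p(\zeta),0,\zeta,0,\dots,0\big)=\Big(p(\zeta),\frac1{p(\zeta)},\zeta,0,\dots,0\Big)
\end{equation}
on the complement of the zeros of $p$. Up to automorphisms and approximation, every holomorphic map from a planar compact set has this form. This is the content of the following proposition, which is proved in the appendix.

\begin{proposition}
\label{prop_model}
Let $n$, $K$, $f$ and $\epsilon$ be as in Theorem~\ref{thm_Wold}. Then there are a nonconstant polynomial $p$ without zeros on $K$ and an automorphism $\alpha\in\Aut(\CC^n)$ such that $\lVert\alpha\circ c_p-f\rVert_K<\epsilon$.
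\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_Wold}]
Take $\Phi,\Psi$ from Proposition~\ref{prop_shear} and $p,\alpha$ from Proposition~\ref{prop_model}. Let $S$ be the zero set of $p$, and put
\[
\Omega=\Phi(\CC^n),\qquad\phi=\Phi\circ\alpha^{-1},\qquad g(\zeta)=\Psi\big(p(\zeta),0,\zeta,0,\dots,0\big).
\]
The map $g$ is entire, and $\Omega\ne\CC^n$ by part (2) of Proposition~\ref{prop_shear}. By part (1) of that proposition and the definition of $c_p$,
\[
g=\Phi\circ c_p=\phi\circ\alpha\circ c_p\quad\text{on }\CC\setminus S.
\]
Thus $g(\CC\setminus S)\subset\Omega$ and $\phi^{-1}\circ g=\alpha\circ c_p$ on $\CC\setminus S$, which gives (b). The set $g(S)$ is contained in $\overline\Omega$ by continuity, and it misses $\Omega$ by part (2). This gives (a).
\end{proof}

Recall that a point $x\in\CC^n$ belongs to the \emph{rational hull} of a compact set $L$ if every polynomial that vanishes at $x$ has a zero on $L$. We call an open set \emph{rationally convex} if it contains the rational hull of each of its compact subsets. Stein Runge domains in $\CC^*\times\CC^{n-1}$, such as those used in \cite{Wold:2008,Wold:2010,BocThaler:2016}, have this property.

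\begin{corollary}
\label{cor_rational}
For every $n\ge3$ there is a Fatou-Bieberbach domain in $\CC^n$ that is not rationally convex.
\end{corollary}

\begin{proof}
Let $L$ be the image under $\Phi$ of the closed ball of radius $2$ about the origin, and let $\delta(\zeta)=\Psi(\zeta,0,0)$. For $\lvert\zeta\rvert=1$ we have $\delta(\zeta)=\Phi(\zeta,1/\zeta,0)\in L$. A polynomial $P$ without zeros on the contractible set $L$ has a continuous logarithm there, so $P\circ\delta$ has winding number zero along the unit circle. Hence $P(\delta(0))\ne0$. Thus $\delta(0)$ belongs to the rational hull of $L$, but not to $\Phi(\CC^n)$.
\end{proof}

Proposition~\ref{prop_shear} is false for $n=2$. The images of $a$ and $b$ cover $Q$, so two injective holomorphic maps $\CC^2\to\CC^2$ satisfying (1) and (2) would combine to embed $Q$ as an open subset of $\CC^2$. This is impossible, since $Q$ is diffeomorphic to the tangent bundle of the $2$-sphere and so contains a sphere with nonzero self-intersection number. We do not know whether every Fatou-Bieberbach domain in $\CC^2$ is rationally convex.

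\section{A strong Oka principle for a long $\CC^n$}
\label{sec_strongOka}

\noindent Any sequence of injective holomorphic maps $\phi_j:\CC^n\to\CC^n$ defines a long $\CC^n$. Take copies $X_1,X_2,\dots$ of $\CC^n$, and let $X$ be the quotient of their disjoint union obtained by identifying $x\in X_j$ with $\phi_j(x)\in X_{j+1}$ for all $j$. The $X_j$ form an increasing sequence of coordinate charts that cover $X$. Any two points lie in a common chart, so $X$ is Hausdorff. It is clearly connected and second countable, and each of its compact subsets lies in some $X_j$. We call $X$ the \emph{limit} of the sequence $(\phi_j)$.

\begin{definition}
\label{def_strongOka}
A complex manifold $X$ has the \emph{unrestricted Runge property} if, for every compact set $K\subset\CC$, every holomorphic map from a neighbourhood of $K$ to $X$ is a uniform limit on $K$ of holomorphic maps $\CC\to X$.
\end{definition}

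Uniform convergence on a compact set does not depend on the distance function used to define the topology of $X$. By exhausting an open subset of $\CC$ by compact sets, we see that the main theorem amounts to the following.

\begin{theorem}
\label{thm_strongOka}
For every $n\ge3$ there is a long $\CC^n$ with the unrestricted Runge property.
\end{theorem}

\begin{proof}
As in \cite{BocThaler:2016}, we choose the maps $\phi_j$ one at a time so as to meet a countable list of requirements. By a \emph{task} we mean a quadruple $(k,K,f,m)$ in which:
\begin{itemize}
\item $k$ and $m$ are positive integers,
\item $K\subset\CC$ is a finite union of closed squares with vertices in $\QQ+i\QQ$, and
\item $f$ is a rational map from $\CC$ to $X_k=\CC^n$, with coefficients in $\QQ+i\QQ$ and without poles on $K$.
\end{itemize}
There are countably many tasks. We list them all, with repetitions allowed, in such a way that the first entry of the $j$-th task is at most $j$.

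Suppose that $\phi_1,\dots,\phi_{j-1}$ have been chosen, and let $(k,K,f,m)$ be the $j$-th task. Let
\[
\iota=\phi_{j-1}\circ\cdots\circ\phi_k:X_k\to X_j,
\]
which we take to be the identity if $k=j$. This is a biholomorphism onto an open subset of $X_j$. Hence there is $\epsilon>0$ such that every map $h:K\to X_j$ with $\lVert h-\iota\circ f\rVert_K<\epsilon$ takes values in $\iota(X_k)$ and satisfies $\lVert\iota^{-1}\circ h-f\rVert_K<1/m$. We apply Theorem~\ref{thm_Wold} to $K$, $\iota\circ f$ and $\epsilon$. It gives an injective holomorphic map $\phi_j:X_j\to X_{j+1}$ and a holomorphic map $g_j:\CC\to X_{j+1}$ such that
\[
g_j(K)\subset\phi_j(\iota(X_k))\quad\text{and}\quad\lVert(\phi_j\circ\iota)^{-1}\circ g_j-f\rVert_K<1/m.
\]
This completes the induction.

Let $X$ be the limit of the sequence $(\phi_j)$. For each task $(k,K,f,m)$ we have found a holomorphic map $g:\CC\to X$ such that $g(K)\subset X_k$ and $\lVert g-f\rVert_K<1/m$ in the coordinates of $X_k$.

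Now let $K_0\subset\CC$ be compact, and let $f_0:U\to X$ be holomorphic on an open neighbourhood $U$ of $K_0$. Choose a finite union $K$ of squares as above with $K_0\subset K\subset U$, and choose $k$ with $f_0(K)\subset X_k$. By Runge's theorem, $f_0$ is a uniform limit on $K$ of rational maps to $X_k$ without poles on $K$. After a small perturbation, their coefficients lie in $\QQ+i\QQ$. Each such rational map is in turn a uniform limit on $K$ of holomorphic maps $\CC\to X$, and therefore so is $f_0$.
\end{proof}

To draw consequences from the theorem, we approximate a disc with its orientation reversed and compare winding numbers. The following lemma deals with hypersurfaces and foliations at the same time. We write $S^mT^*X$ for the $m$-th symmetric power of the holomorphic cotangent bundle, which is the trivial line bundle when $m=0$.

\begin{lemma}
\label{lem_winding}
Let $X$ be a long $\CC^n$ with the unrestricted Runge property, let $E$ be a holomorphic line bundle on $X$, and let $m\ge0$. If $s$ is a holomorphic section of $S^mT^*X\otimes E$ that is not identically zero, then $m=0$ and $s$ has no zeros.
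\end{lemma}

\begin{proof}
Choose a trivialisation of $E$ over each $X_j\cong\CC^n$. It turns $s$ into a holomorphic function $s_j(x;v)$ on the tangent bundle of $X_j$, homogeneous of degree $m$ in $v$. By the identity theorem, $s_j$ is not identically zero. Since $X_k$ is simply connected, for $j\ge k$ there is a holomorphic function $u_{jk}$ on $X_k$ with
\begin{equation}
\label{eqn_transition}
s_j=e^{u_{jk}}s_k\quad\text{over }X_k.
\end{equation}

Suppose that $m\ge1$, or that $m=0$ and $s$ has a zero. Then we can choose $k$ and an affine map $\ell(\zeta)=x+\zeta v$ into $X_k$ such that the entire function
\[
h(\zeta)=s_k(\ell(\zeta);v)
\]
is not identically zero, and such that $h(0)=0$ if $m=0$. After rescaling $v$, we may assume that $h$ has no zeros on the unit circle. Let $N$ be the number of its zeros in $\Delta_1$, counted with multiplicity. Then $2m+N>0$.

Define $f:\CC^*\to X_k$ by $f(\zeta)=\ell(1/\zeta)$. The function
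\[
s_k(f(\zeta);f'(\zeta))=(-\zeta^{-2})^m\,h(1/\zeta)
\]
has winding number $-(2m+N)$ along the unit circle. Let $g:\CC\to X$ be a holomorphic map that approximates $f$ on the annulus $A=\{1/2\le\lvert\zeta\rvert\le2\}$. If the approximation is close enough, then $g(A)\subset X_k$ and, by the Cauchy estimates, $s_k(g;g')$ has the same winding number along the unit circle. Choose $j\ge k$ with $g(\overline\Delta_2)\subset X_j$. By (\ref{eqn_transition}), the winding number of $s_j(g;g')$ is also $-(2m+N)<0$. But $s_j(g;g')$ is holomorphic on $\Delta_2$, so this contradicts the argument principle.
\end{proof}

\begin{corollary}
\label{cor_hypersurfaces}
Let $X$ be a long $\CC^n$ with the unrestricted Runge property. Then $X$ contains no nonempty closed complex hypersurface, singular or not. Every meromorphic function on $X$ is constant, and $X$ has no singular holomorphic foliation of codimension one.
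\end{corollary}

\begin{proof}
A closed hypersurface is the zero set of a holomorphic section of a line bundle, so it is empty by the case $m=0$ of Lemma~\ref{lem_winding}. Suppose that $\mu$ is a nonconstant meromorphic function, and let $x$ be a point near which $\mu$ is holomorphic. Then the zero divisor of $\mu-\mu(x)$ is a nonempty closed hypersurface, which is impossible. Finally, a singular holomorphic foliation of codimension one is defined by a section of $T^*X\otimes E$ that is not identically zero, for some line bundle $E$. This is excluded by the case $m=1$.
\end{proof}

\begin{corollary}
\label{cor_Kahler}
Let $X$ be a long $\CC^n$ with the unrestricted Runge property. Then every smooth closed semipositive $(1,1)$-form on $X$ is zero. Consequently, every holomorphic map from $X$ to a K\"ahler manifold is constant.
\end{corollary}

\begin{proof}
Let $\omega$ be such a form, and write $\omega=d\lambda_j$ on $X_j$, with $\lambda_j$ a smooth real $1$-form. For $j\ge k$ the form $\lambda_j-\lambda_k$ is closed on $X_k$, and hence exact there.

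Let $\ell:\CC\to X_k$ be an affine map, and put $f(\zeta)=\ell(1/\zeta)$. Let $A$ be the annulus in the proof of Lemma~\ref{lem_winding}. Suppose that $g:\CC\to X$ is holomorphic with $g(A)\subset X_k$, and choose $j\ge k$ with $g(\overline\Delta_2)\subset X_j$. By Stokes' theorem,
\[
\int_{\partial\Delta_1}g^*\lambda_k=\int_{\partial\Delta_1}g^*\lambda_j=\int_{\Delta_1}g^*\omega\ge0.
\]
Now let $g$ tend to $f$ uniformly on $A$. The derivatives then converge uniformly on the unit circle, so
\[
0\le\int_{\partial\Delta_1}f^*\lambda_k=-\int_{\partial\Delta_1}\ell^*\lambda_k=-\int_{\Delta_1}\ell^*\omega\,.
\]
Since $\ell^*\omega\ge0$, it vanishes on $\Delta_1$. As $k$ and $\ell$ were arbitrary, $\omega=0$. The last assertion follows by taking $\omega$ to be the pullback of a K\"ahler form.
\end{proof}

We conclude by showing that curves, unlike hypersurfaces, cannot be eliminated. We use the following case of a theorem of Drinovec Drnov\v sek and Forstneri\v c \cite[Thm.~1.1]{Drinovec:2007}.

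\begin{quote}
Suppose that a connected complex manifold $X$ has a smooth exhaustion function whose Levi form has at least two positive eigenvalues at every point. Then every holomorphic map from a neighbourhood of $\overline\Delta_1$ to $X$ is a locally uniform limit on $\Delta_1$ of proper holomorphic maps $\Delta_1\to X$.
\end{quote}

The exhaustion function below is an instance of the known $2$-completeness of increasing unions of Stein manifolds (see V\^aj\^aitu \cite{Vajaitu:1996}). In our case it is easy to write down.

\begin{proposition}
\label{prop_curves}
Every long $\CC^n$ with $n\ge3$ contains a closed complex curve.
\end{proposition}

\begin{proof}
Let $\rho_j$ be the squared Euclidean norm on $X_j\cong\CC^n$. Choose numbers $r_j>0$ inductively so that the balls $B_j=\{\rho_j<r_j\}$ cover $X$ and the compact ball $B_j'=\{\rho_j\le r_j+2\}$ is contained in $B_{j+1}$. Given $0<\epsilon_j<1/r_j$, choose a smooth nondecreasing function $\chi_j:[0,\infty)\to[0,1]$ with $\chi_j(s)=\epsilon_js$ for $s\le r_j$ and $\chi_j(s)=1$ for $s\ge r_j+1$. Extend $\chi_j\circ\rho_j$ by the constant $1$ to a smooth function $\psi_j$ on $X$.

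On any given compact set we have $\psi_j=\epsilon_j\rho_j$ for all large $j$. Hence, if the $\epsilon_j$ decrease quickly enough, the series $\rho=\sum\psi_j$ converges locally uniformly together with all its derivatives. Since $\rho\ge j$ outside $B_j'$, it is an exhaustion function.

Let $x\in X$, and let $j$ be the least index with $x\in B_j'$. Near $x$, the function $\psi_i$ is constant for $i<j$ and strictly plurisubharmonic for $i>j$. On the kernel of $\partial\rho_j(x)$, the Levi form of $\psi_j$ is $\chi_j'(\rho_j(x))$ times that of $\rho_j$, so it is nonnegative. The Levi form of $\rho$ at $x$ is therefore positive definite on a subspace of dimension at least $n-1\ge2$. By the theorem just quoted there is a proper holomorphic map $\Delta_1\to X$. Its image is a closed complex curve by Remmert's proper mapping theorem.
\end{proof}

\appendix
\section*{Appendix: Moving rational curves by automorphisms}

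\noindent Here we prove Proposition~\ref{prop_model}. It is closely related to Kaliman's work on the equivalence of algebraic embeddings under holomorphic automorphisms \cite{Kaliman:1992}, and the exponential factor in the last step of the proof is his device. We need two standard lemmas.

Let $M$ be a Riemann surface. We call a holomorphic map $\nu:M\to\CC^2$ \emph{nodal} if it is a proper immersion, no point has more than two preimages, and the two branches through each double point are transverse. In particular, a proper embedding is nodal.

\begin{lemma}
\label{lem_extend}
Let $\nu:M\to\CC^2$ be nodal, and let $u$ be a holomorphic function on $M$ such that $u(\zeta)=u(\zeta')$ whenever $\nu(\zeta)=\nu(\zeta')$. Then $u=U\circ\nu$ for some entire function $U$ on $\CC^2$.
\end{lemma}

\begin{proof}
The image $C=\nu(M)$ is a closed complex curve, and $u$ induces a function on $C$. This function is holomorphic away from the double points. Near a double point, choose coordinates $(x_1,x_2)$ in which $C$ is the union of the two axes. Let $u_1(x_1)$ and $u_2(x_2)$ be the functions induced on the axes. They agree at the origin, so $u_1(x_1)+u_2(x_2)-u_1(0)$ is a local holomorphic extension. Thus the induced function is holomorphic on the subvariety $C$, and it extends to $\CC^2$ by Cartan's extension theorem.
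\end{proof}

\begin{lemma}
\label{lem_nodal}
Let $S\subset\CC$ be finite and let $M=\CC\setminus S$. Let $f_1$ be a rational function whose set of poles is exactly $S\cup\{\infty\}$, and let $f_2$ be holomorphic on $M$. Then the map $(f_1,f_2+P):M\to\CC^2$ is nodal for almost every polynomial $P$ of degree at most $3$.
\end{lemma}

\begin{proof}
We identify the space of these polynomials with $\CC^4$. The map $f_1:M\to\CC$ is a finite branched covering, so $(f_1,f_2+P)$ is always proper. Let $D\subset\CC$ be the finite set of critical values of $f_1$. For $P$ outside finitely many affine hyperplanes, $f_2+P$ is injective on the finite set $f_1^{-1}(D)$ and has nonzero derivative at each of its points. The map is then an immersion with no multiple points over $D$.

Cover $\CC\setminus D$ by countably many open discs $W\subset\CC\setminus D$. Let $\zeta_1,\dots,\zeta_d$ be the branches of $f_1^{-1}$ over one such disc, and put $y_i=(f_2+P)\circ\zeta_i$. A triple point over $x\in W$ means that
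\[
y_i(x)=y_j(x)=y_k(x)
\]
for three distinct indices. A tangency over $x$ means that
\[
y_i(x)=y_j(x)\quad\text{and}\quad y_i'(x)=y_j'(x)
\]
for two distinct indices. For fixed $x$ and fixed indices, each condition is a pair of affine equations in $P$. Their linear parts are independent, because $\zeta_i'(x)\ne0$ and a polynomial of degree at most $3$ can have prescribed values at three points, or prescribed values and derivatives at two points. So the solutions $(x,P)$ of each system form a complex submanifold of dimension $3$ in $W\times\CC^4$, whose projection to $\CC^4$ has measure zero. There are only countably many such systems.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_model}]
We first make several arbitrarily small changes to $f=(f_1,\dots,f_n)$ on $K$. We then find $\alpha$ such that $\alpha\circ c_p$ equals the modified map.

By Runge's theorem we may assume that $f$ is rational, without poles on $K$. Let $S\subset\CC\setminus K$ be a nonempty finite set containing all finite poles of $f$, and put
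\[
M=\CC\setminus S,\qquad p(\zeta)=\prod_{s\in S}(\zeta-s).
\]
After adding a small generic multiple of $\zeta+1/p(\zeta)$ to $f_1$, we may assume that $f_1$ has a pole at every point of $S\cup\{\infty\}$. By Lemma~\ref{lem_nodal} we may further assume that $\nu=(f_1,f_2):M\to\CC^2$ is nodal. Its image is an algebraic curve, so it has finitely many double points. After adding a small generic multiple of $\zeta$ to $f_3$, we have $f_3(\zeta)\ne f_3(\zeta')$ whenever $\zeta\ne\zeta'$ and $\nu(\zeta)=\nu(\zeta')$.

We construct $\alpha$ in three steps, using coordinates $x_1,\dots,x_n$ on $\CC^n$. The second and third components of $c_p$ in (\ref{eqn_model}) form a proper embedding $\zeta\mapsto(1/p(\zeta),\zeta)$ of $M$ in $\CC^2$. By Lemma~\ref{lem_extend}, every holomorphic function on $M$ is an entire function of these two components. So we can add an entire function of $(x_2,x_3)$ to each of the other coordinates to obtain an automorphism $\alpha_1$ with
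\[
\alpha_1\circ c_p=(f_1,\,1/p,\,\zeta,\,f_4,\dots,f_n).
\]

The map $\zeta\mapsto(f_1(\zeta),\zeta)$ is also a proper embedding of $M$. In the same way, adding an entire function of $(x_1,x_3)$ to $x_2$ gives an automorphism $\alpha_2$ with
\[
\alpha_2\circ\alpha_1\circ c_p=(f_1,\,f_2,\,\zeta,\,f_4,\dots,f_n).
\]

Finally, choose a polynomial $G$ on $\CC^2$ such that at each double point $\nu(\zeta)=\nu(\zeta')$, $\zeta\ne\zeta'$, we have
\[
e^{G(\nu(\zeta))}=\frac{f_3(\zeta)-f_3(\zeta')}{\zeta-\zeta'}\,.
\]
This is possible because the quotient is nonzero and symmetric in $\zeta$ and $\zeta'$. The function
\[
u(\zeta)=f_3(\zeta)-e^{G(\nu(\zeta))}\zeta
\]
takes equal values at the two preimages of each double point. By Lemma~\ref{lem_extend}, $u=U\circ\nu$ for an entire function $U$. Let $\alpha_3$ be the automorphism that replaces $x_3$ by $e^{G(x_1,x_2)}x_3+U(x_1,x_2)$ and fixes the other coordinates. Then $\alpha=\alpha_3\circ\alpha_2\circ\alpha_1$ satisfies $\alpha\circ c_p=f$ on $M$.
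\end{proof}

\end{document}
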